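\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Har}{\mathcal{H}}

\title{Half-spaces and heat flows on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lemm and Markovic that a
quasiconformal map of $\Sp$, $n\geq 3$, has an extension to $\HH$ from which
the heat flow converges to a harmonic quasi-isometry. The central distance
estimate comes from applying the maximum principle to the distance from a
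half-space. It needs no gradient estimate and no compactness argument. The
proof works for all $n\geq 2$ and for every smooth initial quasi-isometry with
bounded derivatives, and it shows that the convergence is uniform and
exponentially fast.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Harmonic maps and the heat flow}
The classical way to deform a map $F$ into a harmonic map is to move it in the
direction of its tension field $\tau$, that is, to solve
\begin{equation}\label{eq:HE}
\partial_t u=\tau(u),\qquad u(\cdot,0)=F.
\end{equation}
For closed manifolds and nonpositively curved targets this succeeds, by the
work of Eells and Sampson \cite{ES} and Hartman \cite{Hartman}. Hamilton
\cite{Hamilton} treated manifolds with boundary. On the hyperbolic space $\HH$
the solution still exists for all time, but it may escape to infinity. Li and
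Tam \cite{LT} and Wang \cite{Wang} excluded this when $\tau(F)$ is suitably
integrable or decays at infinity. A general quasi-isometry satisfies neither
condition.

\subsection{The Schoen-Li-Wang conjecture}
Schoen \cite{Schoen} (for $n=2$) and Li and Wang \cite{LW} conjectured that
each quasiconformal map of $\Sp=\partial\HH$ is the boundary map of exactly one
harmonic quasi-isometry. Uniqueness is proved in \cite{LW}. Existence is due to
Markovic for $n=3$ and $n=2$ \cite{M3,M2}, and to Lemm and Markovic \cite{LM}
for $n\geq 3$. The last of these proofs starts the heat flow from a special
extension whose tension is small at most points.

Later proofs are elliptic. Benoist and Hulin treated rank one symmetric spaces
\cite{BH1} and pinched Hadamard manifolds \cite{BH2}; see \cite{SW,Tosic} for
generalizations. Riestenberg and Smillie \cite{RS} found a general existence
criterion, called stability, and used it to simplify the proof in \cite{BH1}.
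Martin and Yao \cite{MY} apply their comparison argument in the disk and obtain
explicit constants.

\subsection{Main result}
Our aim is a simple proof of the main theorem of \cite{LM}.

\begin{thm}[Lemm and Markovic]\label{thm:LM}
Let $n\geq 3$ and let $f$ be a $K$-quasiconformal map of $\Sp$. Then $f$ has an
extension $\Ext(f):\HH\to\HH$ for which the solution of \eqref{eq:HE} with
$F=\Ext(f)$ converges to a harmonic extension $\Har(f)$ of $f$. Both $\Ext(f)$
and $\Har(f)$ are $(L,A)$-quasi-isometries, where $L=L(K)$ and $A=A(K)$.
\end{thm}

It turns out that the choice of the extension is immaterial. Call a map
$F:\HH\to\HH$ \emph{regular} if it is smooth and $|dF|$ and $|\nabla dF|$ are
bounded. We write $u_t=u(\cdot,t)$, and $\|\cdot\|$ for the supremum norm on
$\HH$.

\begin{thm}\label{thm:main}
Let $n\geq2$, let $F:\HH\to\HH$ be a regular $(L,A)$-quasi-isometry, and let
$u$ be the solution of \eqref{eq:HE}. There are a harmonic map $h:\HH\to\HH$
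and positive constants $D,C,c$, depending only on $L$ and $A$, such that
\[
\|d(h,F)\|\leq D\qquad\text{and}\qquad
\|d(u_t,h)\|\leq Ce^{-ct}\quad\text{for } t\geq 2 .
\]
\end{thm}

\begin{rmk}
Dependence of constants on $n$ is suppressed. ``The solution'' of
\eqref{eq:HE} always means the one given by Proposition \ref{prop:exist}.
\end{rmk}

\subsection{A sketch of the proof}
There are \emph{two key results}.
\begin{enumerate}
\item[(I)] \textbf{Theorem \ref{thm:close}}: the flow stays within a fixed
distance $D$ of $F$.
\item[(II)] \textbf{Theorem \ref{thm:decay}}: $\|\tau(u_t)\|$ decays
exponentially.
\end{enumerate}

For (I), we find $T$ and $D$ such that the bound $\|d(u_t,F)\|\leq D$ passes
from time $t$ to time $t+T$. Given $x$, cut the segment from $F(x)$ to
$u_{t+T}(x)$ by a perpendicular hyperplane, at a fixed distance $\ell$ from
$F(x)$. Let $s$ be the signed distance to the hyperplane, negative at $F(x)$,
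and let $P_T$ be the scalar heat semigroup. Then
\begin{align*}
d(u_{t+T}(x),F(x))-\ell&\leq P_T\big[s^+\circ u_t\big](x)\\
&\leq P_T\big[(D+s\circ F)^+\big](x)\ \leq\ D-\ell .
\end{align*}
The first inequality holds because $s^+=\max(s,0)$ is convex, and the second
because $s$ is $1$-Lipschitz. The third involves only $F$. It holds because $F$
sends most geodesic rays from $x$ away from the hyperplane at linear speed.

For (II), we keep the curvature term in the Bochner formula for $|\tau|^2$. It
acts as a damping term wherever the Jacobian of $u_t$ is nonzero. By (I), $u_t$
is a quasi-isometry, hence onto, so there is a definite amount of damping in
every large ball.

\subsection{Discussion}
A distance bound such as (I) is the main difficulty in all proofs of the
conjecture. In \cite{BH1} and \cite{RS} it is obtained for solutions of
Dirichlet problems, and one has to control how far the unknown harmonic map
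moves near a point of maximal distance. For this, \cite{BH1} combines a
boundary estimate, Cheng's gradient estimate and three angle estimates, while
\cite{RS} combines an interior estimate for the energy density with the Ptolemy
inequality. Here that step disappears. The displayed inequalities hold however
wildly $u_t$ oscillates. To our knowledge this use of the signed distance is
new, as is the exponential rate in Theorem \ref{thm:main}. Compared with
\cite{LM}, we do not need the differentiability of quasiconformal maps, the
good extension, the Sector Lemma, or the uniqueness theorem of \cite{LW}. On
the other hand, we use totally geodesic hyperplanes, and we make no claim about
the more general spaces of \cite{BH1,BH2,RS}.

Several ingredients are borrowed. The closest earlier work is \cite{RS}, where
stability is the condition that averaging with the heat kernel increases the
distance from $F$ to any given point by a definite amount. Our estimate
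\eqref{eq:drift} is a half-space version of that condition. The underlying
fact, that a quasi-isometry cannot send most directions into a narrow cone, is
also central in \cite{BH1,Tosic}. Step (II) exploits the curvature effect behind
the uniqueness theorems of \cite{Hartman,LW}, and Lemma \ref{lm:grad} is a
parabolic form of Cheng's lemma \cite{Cheng}. The extension in Section
\ref{sect:ext} uses a formula of Tukia and V\"ais\"al\"a \cite{TV}, followed by
a smoothing in the spirit of \cite{BH1}.

\section{Preliminaries}

This section lists the standard facts that we use. Throughout, $n\geq2$ and
$\HH$ has curvature $-1$, distance $d$ and volume measure $\lambda$. We write
$[x,y]$ for a geodesic segment and $B(x,R)$ for a closed ball.

\subsection{Quasi-isometries and quasiconformal maps}
Let $L\geq1$ and $A\geq0$. A map $F:\HH\to\HH$ is an
\emph{$(L,A)$-quasi-isometry} if
\[
L^{-1}d(x,y)-A\leq d(F(x),F(y))\leq L\,d(x,y)+A\qquad\text{for all }x,y.
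\]
\begin{enumerate}
\item[(G1)] Each point on a side of a geodesic triangle is within distance $1$
of the union of the other two sides. A vertex with angle at least $\pi/2$ is
within distance $1$ of the opposite side. (The sharp constant is
$\log(1+\sqrt2)$ in both cases.)
\item[(G2)] (Morse lemma, \cite[III.H.1.7]{BrH}.) There is $M=M(L,A)$ such that
for every $(L,A)$-quasi-isometry $F$, each point of $[F(x),F(y)]$ is within
distance $M$ of a point of $F([x,y])$.
\item[(G3)] (\cite[III.H.3.9]{BrH}.) A quasi-isometry has a limit at each point
of $\Sp$. These limits form a continuous injection $\Sp\to\Sp$, the boundary
map. Quasi-isometries at bounded distance have the same boundary map.
\end{enumerate}
It follows that \emph{a continuous quasi-isometry of $\HH$ is onto}. Indeed,
its boundary map is a homeomorphism by invariance of domain, and a continuous
self-map of the closed ball that restricts to a homeomorphism of the sphere is
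onto by the no-retraction theorem.

A homeomorphism $f$ of $\Sp$ or $\R^{n-1}$, $n\geq3$, is
\emph{$K$-quasiconformal} if at every point $\xi$
\[
\limsup_{r\to0}\frac{\max_{|\xi'-\xi|=r}|f(\xi')-f(\xi)|}
{\min_{|\xi'-\xi|=r}|f(\xi')-f(\xi)|}\leq K .
\]
This condition is conformally invariant. A $K$-quasiconformal map of $\R^{n-1}$
is quasisymmetric \cite[Theorem 11.14 and Proposition 10.6]{Heinonen}: there is
a function $\eta:(0,\infty)\to(0,\infty)$, depending only on $K$, such that
\begin{equation}\label{eq:qs}
|\xi_1-\xi|\leq k|\xi_2-\xi|\ \Longrightarrow\
|f(\xi_1)-f(\xi)|\leq\eta(k)\,|f(\xi_2)-f(\xi)|,
\end{equation}
and the same holds for $f^{-1}$.

\subsection{The tension field and the heat flow}
The tension field of a map $F$ is $\tau(F)=\operatorname{trace}\nabla dF$, and
$F$ is harmonic if $\tau(F)=0$. We quote long time existence from Li and Tam
\cite[Section 4]{LT}; see also \cite{Wang}.

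\begin{prop}\label{prop:exist}
For a regular map $F:\HH\to\HH$, equation \eqref{eq:HE} has exactly one
solution that is continuous on $\HH\times[0,\infty)$, is smooth for $t>0$, and
has $|du|$ bounded on $\HH\times[0,T]$ for each $T<\infty$.
\end{prop}

Here $du$ is the differential in the space variable and $|du|$ is its
Hilbert-Schmidt norm. Let $(e_i)$ be an orthonormal frame, let $\varphi$ be a
smooth function on an open subset of the target, and write $\tau=\tau(u)$. The
chain rule and the Bochner formulas \cite{ES,Hamilton} give, in curvature $-1$,
\begin{align}
\heat(\varphi\circ u)&=-\sum_i\nabla^2\varphi\big(du(e_i),du(e_i)\big),
\label{eq:chain}\\
\heat|du|^2&\leq 2(n-1)|du|^2,\label{eq:boch1}\\
\heat|\tau|^2&\leq-2\sum_i\Big(|\tau|^2|du(e_i)|^2
-\langle\tau,du(e_i)\rangle^2\Big).\label{eq:boch2}
\end{align}

\subsection{The scalar heat equation}
The heat kernel $H(\rho,t)$ of $\HH$ is a positive continuous function of the
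distance $\rho$ and the time $t>0$, and it has total mass one. In geodesic
polar coordinates $y=(\rho,\zeta)$ centered at $x$, the heat semigroup is
\begin{equation}\label{eq:polar}
\begin{aligned}
P_tg(x)&=\int_{\HH}H(d(x,y),t)\,g(y)\dd\lambda(y)\\
&=\int_0^\infty\!\!\int_{\Sp}g(\rho,\zeta)\dd\zeta\dd\nu_t(\rho),
\end{aligned}
\end{equation}
where $\mathrm{d}\zeta$ is the uniform probability measure on directions and
$\nu_t$ is a probability measure independent of $x$. The second moment of
$\nu_t$ is bounded on bounded time intervals, and $H(\cdot,t)\to0$ locally
uniformly as $t\to\infty$; both facts follow from \cite[Theorem 3.1]{DM}. In
particular
\begin{equation}\label{eq:mu}
\mu(t):=\int_0^\infty\rho\dd\nu_t(\rho)\longrightarrow\infty
\qquad\text{as }t\to\infty .
\end{equation}

We use the maximum principle in the following form. Its standard proof is
recalled in Appendix \ref{app}.

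\begin{lm}\label{lm:max}
Let $w\geq0$ be continuous on $\HH\times[t_0,t_1]$, with at most quadratic
growth in space, uniformly in time. Let $g\geq0$ be smooth and bounded. Suppose
that on the set $\{w>0,\ t>t_0\}$ the function $w$ is smooth and
$\heat w\leq g$. Then
\[
w(\cdot,t_1)\leq P_{t_1-t_0}\,w(\cdot,t_0)
+\int_{t_0}^{t_1}P_{t_1-r}\,g(\cdot,r)\dd r .
\]
\end{lm}

\section{Two key results and proof of main result}

In both key results, $F$ is a regular $(L,A)$-quasi-isometry and $u$ is the
solution of \eqref{eq:HE}.

\subsection{The flow stays close to the initial map}

\begin{thm}\label{thm:close}
There is $D=D(L,A)$ such that $\|d(u_t,F)\|\leq D$ for all $t\geq0$.
\end{thm}

\subsection{Exponential decay of the tension}

\begin{thm}\label{thm:decay}
There are positive constants $C,c$ and $C_k$, $k\geq 0$, depending only on $L$
and $A$, such that for all $t\geq2$
\[
\|\tau(u_t)\|\leq Ce^{-ct}\qquad\text{and}\qquad\|\nabla^kdu_t\|\leq C_k .
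\]
\end{thm}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:LM}]
Since $\partial_tu=\tau(u)$, Theorem \ref{thm:decay} gives
\[
\|d(u_t,u_{t'})\|\leq\int_t^{t'}\|\tau(u_r)\|\dd r\leq\frac Cc\,e^{-ct}
\qquad(2\leq t\leq t').
\]
So $u_t$ converges uniformly, at this rate, to a map $h$. By the derivative
bounds the convergence is also locally $C^2$, and therefore $\tau(h)=0$.
Theorem \ref{thm:close} gives $\|d(h,F)\|\leq D$. Theorem \ref{thm:main}
follows.

Now let $f$ be $K$-quasiconformal. Proposition \ref{prop:ext} below provides a
regular $(L,A)$-quasi-isometry $\Ext(f)$ with boundary map $f$, where $L$ and
$A$ depend only on $K$. Apply Theorem \ref{thm:main} to $F=\Ext(f)$ and put
$\Har(f)=h$. Both maps are $(L,A+2D)$-quasi-isometries, and $\Har(f)$ extends
$f$ by (G3).
\end{proof}

\section{Proof of Theorem \ref{thm:close}}

\subsection{Convex functions along the flow}
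Let $\varphi:\HH\to[0,\infty)$ be Lipschitz, and smooth with nonnegative
Hessian on $\{\varphi>0\}$. By Proposition \ref{prop:exist}, $\varphi\circ u$
grows at most linearly in space on bounded time intervals. So
\eqref{eq:chain} and Lemma \ref{lm:max} give
\begin{equation}\label{eq:sub}
\varphi\circ u_{t+r}\leq P_r[\varphi\circ u_t]\qquad(t\geq0,\ r>0).
\end{equation}
One such function is the distance from a point. For another, let $\Omega$ be a
closed half-space, bounded by a totally geodesic hyperplane $\partial\Omega$.
Let $s$ be the signed distance to $\partial\Omega$, positive inside $\Omega$.
It is smooth and $1$-Lipschitz. The hyperbolic metric has the form
$ds^2+\cosh^2(s)\,g_{\partial\Omega}$, so
\[
\nabla^2s(v,v)=\tanh(s)\big(|v|^2-ds(v)^2\big).
\]
Hence \eqref{eq:sub} holds for $\varphi=s^+$.

\subsection{The Half-space Lemma}
The next lemma is pure coarse geometry. We prove it in Section \ref{sect:half}.

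\begin{lm}[Half-space Lemma]\label{lm:half}
There is $\ell=\ell(L,A)>0$ with the following property. Let $F$ be an
$(L,A)$-quasi-isometry, let $x\in\HH$, and let $\Omega$ be a half-space with
$d(F(x),\Omega)=\ell$. Then there is a set $Z$ of directions at $x$, of measure
at most $1/(4L^2)$, such that in polar coordinates centered at $x$
\[
s(F(\rho,\zeta))\leq\beta-\rho/L\qquad
\text{for all }\rho\geq0,\ \zeta\notin Z,
\]
where $\beta=\ell+A+2$.
\end{lm}

Let $x$, $\Omega$ and $Z$ be as in the lemma. For all $D\geq0$ and all
$(\rho,\zeta)$ we have
\[
\big(D+s(F(\rho,\zeta))\big)^+\leq
D+\beta-\min(\rho/L,D)+2L\rho\,\mathbf{1}_Z(\zeta).
\]
For $\zeta\notin Z$ this follows from the lemma. For $\zeta\in Z$ it follows
from the trivial bound $s(F(\rho,\zeta))\leq L\rho+A$ and from $L\geq1$.
Integrating with \eqref{eq:polar}, we get for every $T>0$
\[
P_T\big[(D+s\circ F)^+\big](x)\leq D+\beta+\frac{\mu(T)}{2L}
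-\int_0^\infty\min(\rho/L,D)\dd\nu_T(\rho).
\]
Using \eqref{eq:mu}, fix $T=T(L,A)$ with $\mu(T)>2L(\beta+\ell)$. As
$D\to\infty$, the last integral increases to $\mu(T)/L$, which exceeds
$\mu(T)/(2L)+\beta+\ell$. So there is $D_0=D_0(L,A)\geq\ell$ such that
\begin{equation}\label{eq:drift}
P_T\big[(D+s\circ F)^+\big](x)\leq D-\ell
\end{equation}
whenever $D\geq D_0$ and $d(F(x),\Omega)=\ell$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:close}]
By \eqref{eq:sub} with $\varphi=d(\cdot,F(x))$,
\[
d(u_t(x),F(x))\leq L\mu(t)+A\qquad(t>0).
\]
We can therefore fix $D=D(L,A)\geq D_0$ such that $\|d(u_t,F)\|\leq D$ for
$0\leq t\leq T$. It remains to show that if this bound holds at some time $t$,
then it holds at time $t+T$.

Let $x\in\HH$, $p=F(x)$ and $q=u_{t+T}(x)$. Since $D\geq\ell$, we may assume
$d(p,q)>\ell$. Take the hyperplane perpendicular to $[p,q]$ at distance $\ell$
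from $p$, and let $\Omega$ be the side that contains $q$. Then
$d(p,\Omega)=\ell$ and $s(q)=d(p,q)-\ell$. Since $s$ is $1$-Lipschitz,
$s\circ u_t\leq D+s\circ F$ on all of $\HH$. By \eqref{eq:sub} and
\eqref{eq:drift},
\[
s(q)\leq P_T\big[s^+\circ u_t\big](x)
\leq P_T\big[(D+s\circ F)^+\big](x)\leq D-\ell .
\]
Thus $d(p,q)\leq D$.
\end{proof}

\section{A regular extension of a quasiconformal map}\label{sect:ext}

The following fact is well known. We include a proof to make the dependence on
$K$ visible.

\begin{prop}\label{prop:ext}
Every $K$-quasiconformal map $f$ of $\Sp$, $n\geq3$, is the boundary map of a
regular $(L,A)$-quasi-isometry $\Ext(f)$, with $L=L(K)$ and $A=A(K)$.
\end{prop}

\begin{proof}
We use the model $\HH=\{(\xi,r):\xi\in\R^{n-1},\ r>0\}$. After composing with
an isometry we may assume $f(\infty)=\infty$. Define a continuous map by
\[
F_0(\xi,r)=\big(f(\xi),\omega(\xi,r)\big),\qquad
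\omega(\xi,r)=\max_{|\xi'-\xi|\leq r}|f(\xi')-f(\xi)| .
\]
If $z=(\xi,r)$ and $z'=(\xi',r')$ satisfy $d(z,z')\leq1$, then
$|\xi-\xi'|\leq2r$ and $r'\leq3r$. By \eqref{eq:qs}, both $|f(\xi')-f(\xi)|$
and $\omega(z')$ are then at most $2\eta(5)\omega(z)$. The same holds with $z$
and $z'$ exchanged, so $d(F_0(z),F_0(z'))\leq Q$ for some $Q=Q(K)$. Subdividing
geodesics gives
\[
d(F_0(z),F_0(z'))\leq Q\,\big(d(z,z')+1\big)\qquad\text{for all }z,z'.
\]
The map $G_0$ built in the same way from $f^{-1}$ satisfies the same bound.
Moreover $G_0(F_0(\xi,r))=(\xi,r'')$, where $r''\geq r$ by definition and
$r''\leq\eta(1)r$ by \eqref{eq:qs} for $f^{-1}$. Hence
\[
d(z,z')\leq Q\,\big(d(F_0(z),F_0(z'))+1\big)+2\log\eta(1).
\]
So $F_0$ is a quasi-isometry with constants depending only on $K$. Letting
$r\to0$ shows that its boundary map is $f$.

Choose a smooth kernel $\kappa(z,z')\geq0$ that depends only on $d(z,z')$,
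vanishes for $d(z,z')\geq1$, and has integral one in $z'$. Regard $F_0$ as
$\R^n$-valued and put
\[
\Ext(f)(z)=\int_{\HH}\kappa(z,z')\,F_0(z')\dd\lambda(z').
\]
Hyperbolic balls are Euclidean balls, hence convex, so
$\|d(\Ext(f),F_0)\|\leq Q$. Thus $\Ext(f)$ is a smooth quasi-isometry with
boundary map $f$ and constants depending only on $K$.

The averaging commutes with horizontal translations and dilations of the
target, and these are isometries. To bound the derivatives at a point $z$ we
may therefore assume $F_0(z)=(0,1)$. Then $F_0$ maps $B(z,2)$ into a fixed
hyperbolic ball, and differentiation under the integral bounds the first two
derivatives of $\Ext(f)$ at $z$ independently of $z$.
\end{proof}

\begin{rmk}
Only \eqref{eq:qs} was used. So Theorem \ref{thm:LM} holds, with the same
proof, for $n=2$ and quasisymmetric maps of the circle.
\end{rmk}

\section{Proof of the Half-space Lemma}\label{sect:half}

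Let $p=F(x)$, and let $m$ be the point of $\Omega$ nearest to $p$, so that
$d(p,m)=\ell$. Let $M$ be the constant from (G2).

\subsection{The exceptional directions}
Consider the set
\[
U=\{y\in\HH: d(F(y),m)\leq M+2\}.
\]
If it is empty, put $Z=\emptyset$. Otherwise pick $y_0\in U$. Since $F$ is an
$(L,A)$-quasi-isometry,
\[
U\subset B\big(y_0,L(2M+4+A)\big)\qquad\text{and}\qquad
d(x,y_0)\geq\frac{\ell-M-2-A}{L}.
\]
Let $Z$ be the set of directions of the rays from $x$ that meet this ball. A
ball of radius $R$ whose center is at distance $R'>R$ is seen as a cap of
angular radius $\arcsin(\sinh R/\sinh R')$. Our radius does not depend on
$\ell$. So we can fix $\ell=\ell(L,A)$ so large that $Z$ has measure at most
$1/(4L^2)$.

\subsection{The remaining directions}
Let $y=(\rho,\zeta)$ with $\zeta\notin Z$, and put $a=F(y)$. The segment
$[x,y]$ misses $U$, so by (G2)
\begin{equation}\label{eq:miss}
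[p,a]\cap B(m,2)=\emptyset .
\end{equation}
Let $b$ be the point of $\Omega$ nearest to $a$. The segment $[p,m]$ is
perpendicular to $\partial\Omega$, so either $b=m$ or the triangle $p,m,b$ has
angle at least $\pi/2$ at $m$. By (G1), $[p,b]$ meets $B(m,1)$. By (G1) again,
$[p,a]\cup[a,b]$ meets $B(m,2)$. In view of \eqref{eq:miss}, the segment
$[a,b]$ meets $B(m,2)$, and $a\neq b$. Hence $a\notin\Omega$ and
\[
-s(a)=d(a,b)\geq d(a,m)-2\geq d(a,p)-\ell-2\geq\rho/L-\beta .
\]
This is the assertion of Lemma \ref{lm:half}. \qed

\section{Proof of Theorem \ref{thm:decay}}

Let $D$ be the constant from Theorem \ref{thm:close}. All constants in this
section depend only on $L$ and $A$.

\subsection{Derivative bounds}

\begin{lm}\label{lm:grad}
There is $\Lambda\geq1$ with $\|du_t\|\leq\Lambda$ for $t\geq1$. For each
$k\geq0$ there is $C_k$ with $\|\nabla^kdu_t\|\leq C_k$ for $t\geq2$.
\end{lm}

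\begin{proof}
Fix $x\in\HH$ and $t_0\geq0$, and put $p=F(x)$. The Hessian of $d(\cdot,p)^2$
is at least twice the metric. By \eqref{eq:chain} and \eqref{eq:boch1}, the
function
\[
w=(t-t_0)|du|^2+n\,d(u,p)^2
\]
satisfies $\heat w\leq\big(1+2(n-1)-2n\big)|du|^2\leq0$ for $t_0<t\leq t_0+1$.
Lemma \ref{lm:max} gives
\[
|du|^2(x,t_0+1)\leq n\,P_1\big[d(u_{t_0},p)^2\big](x)
\leq n\int_0^\infty(L\rho+A+D)^2\dd\nu_1(\rho),
\]
which is the first claim.

For $t\geq2$, the map $u$ sends $B(x,1)\times[t-1,t]$ into $B(p,L+A+D)$. In
normal coordinates centered at $x$ and at $p$, the flow equation reads
\[
\heat u^\alpha=g^{ij}\,\Gamma^\alpha_{\gamma\delta}(u)\,
\partial_iu^\gamma\,\partial_ju^\delta .
\]
The metric coefficients and Christoffel symbols are the same functions for all
$x$ and $p$, and the right side is bounded by the first claim. The interior
$L^p$ and Schauder estimates for linear parabolic equations
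\cite[Chapters IV and VII]{Lieberman} now give the second claim.
\end{proof}

\subsection{The damping term}
For $t\geq1$, let $\sigma_1\geq\dots\geq\sigma_n$ be the singular values of
$du$, and put
\[
J=\sigma_1\cdots\sigma_n,\qquad V=\Lambda^{-2n}J^2 .
\]
The function $V$ is smooth. Since $\sigma_i\leq\Lambda$ and $\Lambda\geq1$, we
have $0\leq V\leq\min(1,\sigma_2^2)$. The sum in \eqref{eq:boch2} is at least
$(|du|^2-\sigma_1^2)|\tau|^2\geq\sigma_2^2|\tau|^2$. Therefore
\begin{equation}\label{eq:damp}
\heat|\tau|^2\leq-V|\tau|^2 .
\end{equation}

Although $V$ may vanish at some points, its averages are bounded below. Indeed,
$u_t$ is a continuous $(L,A+2D)$-quasi-isometry, so it is onto. Every preimage
of a point of $B(u_t(x),1)$ lies in $B(x,R)$, where $R=L(1+A+2D)$. By the area
formula,
\[
\int_{B(x,R)}J(\cdot,t)\dd\lambda\geq\lambda\big(B(u_t(x),1)\big),
\]
and the right side depends only on $n$. By the Cauchy-Schwarz inequality, the
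integral of $V(\cdot,t)$ over $B(x,R)$ has a positive lower bound independent
of $x$ and $t$. The heat kernel has a positive minimum on
$[0,R]\times[\frac12,1]$. So there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:avg}
P_rV(\cdot,t)\geq\theta\quad\text{on }\HH
\qquad\text{for }\tfrac12\leq r\leq1,\ t\geq1 .
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For integers $j\geq2$ let $N_j=\sup_{t\geq j}\|\tau(u_t)\|^2$. By Lemma
\ref{lm:grad}, $N_2$ is bounded in terms of $L$ and $A$. Fix $t_0\geq j$. By
\eqref{eq:damp}, the function $w=e^{t-t_0}|\tau|^2$ satisfies
\[
\heat w\leq(1-V)\,w\leq N_j\,e^{t-t_0}(1-V)\qquad(t_0\leq t\leq t_0+1).
\]
We apply Lemma \ref{lm:max}, and then use \eqref{eq:avg} on the half
$0\leq r\leq\frac12$ of the integral:
\begin{align*}
e\,|\tau|^2(\cdot,t_0+1)
&\leq N_j+N_j\int_0^1e^r\big(1-P_{1-r}V(\cdot,t_0+r)\big)\dd r\\
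&\leq N_j\,(e-\theta/2).
\end{align*}
Taking the supremum over $\HH$ and over $t_0\geq j$ gives
$N_{j+1}\leq\big(1-\frac{\theta}{2e}\big)N_j$. So $\|\tau(u_t)\|$ decays
exponentially. The derivative bounds were proved in Lemma \ref{lm:grad}.
\end{proof}

\appendix

\section{The maximum principle in hyperbolic space}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:max}]
By Duhamel's formula, the function
\[
v(\cdot,t)=P_{t-t_0}w(\cdot,t_0)+\int_{t_0}^tP_{t-r}\,g(\cdot,r)\dd r
\]
is continuous, agrees with $w$ at time $t_0$, and solves $\heat v=g$ for
$t>t_0$. It is nonnegative. Let $\rho$ be the distance from a fixed point, and
recall that $\Delta\cosh\rho=n\cosh\rho$. For $\varepsilon>0$ put
\[
z=w-v-\varepsilon e^{(n+1)t}\cosh\rho .
\]
This function is negative at time $t_0$ and outside a compact subset of
$\HH\times[t_0,t_1]$. If it were positive somewhere, it would have a positive
maximum at a point with $t>t_0$. There $w>0$, so $z$ is smooth and
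$\heat z\geq0$. But the hypothesis gives
$\heat z\leq-\varepsilon e^{(n+1)t}\cosh\rho<0$ at that point. Hence $z\leq0$,
and we let $\varepsilon\to0$.
\end{proof}

\end{document}
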